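\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\Res}{Res}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\LL}{\langle\langle}
\newcommand{\RR}{\rangle\rangle}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[DR cycles and the $\lambda_g$ conjecture]{Double ramification cycles
and the $\lambda_g$ conjecture with target varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Wang's $\lambda_g$ conjecture for Hodge integrals
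with a target variety $X$. Wang deduced it from the Virasoro conjecture for
$X$ by passing through the Gromov--Witten theory of $X\times\mathbb{P}^1$. We
deduce it from the string equation and one identity for two-point functions,
which comes from the splitting formula and the polynomiality of double
ramification cycles. No Virasoro constraint is assumed, so the proof applies to
every smooth projective variety in every genus.
\end{abstract}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

\subsection{The $\lambda_g$ theorem}
Write $\lambda_g$ for the top Chern class of the Hodge bundle on $\Mbar_{g,n}$
and $\psi_1,\dots,\psi_n$ for the cotangent line classes. For $g,n\geq1$ and
$r_1+\dots+r_n=2g-3+n$, the $\lambda_g$ theorem says that
\begin{equation}\label{eqn:lambda-point}
\int_{\Mbar_{g,n}}\psi_1^{r_1}\cdots\psi_n^{r_n}\lambda_g
=\binom{2g-3+n}{r_1,\dots,r_n}\int_{\Mbar_{g,1}}\psi_1^{2g-2}\lambda_g .
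\end{equation}
Getzler and Pandharipande \cite{GP} extracted this formula from the degree zero
Virasoro constraints of $\mathbb{P}^1$. Faber and Pandharipande \cite{FP} proved
it by localization, and Goulden, Jackson and Vakil \cite{GJV} gave a proof
through Hurwitz numbers. Wang \cite{Wang} found a generalization in which
$\Mbar_{g,n}$ is replaced by a moduli space of stable maps.

\subsection{The $\lambda_g$ conjecture with target varieties}
Fix a smooth complex projective variety $X$ of dimension $d$. Put
$H=H^*(X;\mathbb{C})$ and $(u,v)=\int_Xu\cup v$. Choose a basis
$\phi_\alpha\in H^{p_\alpha,q_\alpha}(X)$ with $\phi_1=\mathbf{1}$, and define
$\phi^\alpha$ by $(\phi^\alpha,\phi_\beta)=\delta^\alpha_\beta$. Let
$\mu_\alpha=p_\alpha-\frac d2$, and define operators $\mu$ and $\rho$ on $H$ by
\[
\mu\phi_\alpha=\mu_\alpha\phi_\alpha,\qquad \rho\phi=c_1(X)\cup\phi .
\]
The big phase space has coordinates $t_r^\alpha$, $r\geq0$, and coordinate
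vector fields $\tau_r(\phi_\alpha)$. We set
$\tilde t_r^\alpha=t_r^\alpha-\delta_r^1\delta_\alpha^1$. The genus $g$
correlation functions with a $\lambda_g$ insertion are written
$\LL\cdots;\lambda_g\RR_g$; see Section~\ref{subsec:gw}. An insertion $\tau_r$
with $r<0$ counts as zero.

For $n\geq-1$, define elementary symmetric functions $e_{n,j}(y)$ by
\[
\prod_{i=0}^{n}(x+y+i)=\sum_{j=0}^{n+1}e_{n,j}(y)\,x^j ,
\]
and put
\begin{align}\label{eqn:Theta}
\Theta_{g,n,m,\beta}
={}&\sum_{j,r,\alpha}e_{n,j}(r+\mu_\alpha)\,\tilde t_r^\alpha
\LL\tau_{r+n-j}(\rho^j\phi_\alpha),\tau_m(\phi_\beta);\lambda_g\RR_g
\nonumber\\
&+\sum_{j}e_{n,j}(m+1+\mu_\beta)
\LL\tau_{m+n-j}(\rho^j\phi_\beta);\lambda_g\RR_g
\nonumber\\
&+\sum_{j,s,\alpha}(-1)^{s+1}e_{n,j}(-s-1-\mu_\alpha)
\nonumber\\
&\qquad\cdot\sum_{g_1+g_2=g}\LL\tau_s(\phi_\alpha);\lambda_{g_1}\RR_{g_1}
\LL\tau_{n-j-s-1}(\rho^j\phi^\alpha),\tau_m(\phi_\beta);\lambda_{g_2}\RR_{g_2}
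\nonumber\\
&+\delta_g^0\delta_m^0\sum_\alpha t_0^\alpha(\phi_\alpha,\rho^{n+1}\phi_\beta).
\end{align}
This is the expression of \cite[Section 1.2]{Wang}, where the notation is
$b_\alpha=\frac12+\mu_\alpha$ and $b^\alpha=\frac12-\mu_\alpha$.

\begin{conjecture}[{\cite[Conjecture 1.1]{Wang}}]\label{conj:lambda}
$\Theta_{g,n,m,\beta}=0$ for all $g,m\geq0$, $n\geq-1$ and all $\beta$.
\end{conjecture}

The main theorem of Wang \cite[Theorem 1.2]{Wang} is that
Conjecture~\ref{conj:lambda} holds whenever $X$ satisfies the Virasoro
conjecture. The proof identifies $\Theta_{g,n,m,\beta}$ with part of the
Virasoro constraints of $X\times\mathbb{P}^1$. Those are supplied by a theorem
of Coates, Givental and Tseng \cite{CGT}, which rests on virtual localization,
quantum Riemann--Roch and the mirror theorem for toric bundles. One can now
substitute Tseng's theorem on products \cite{Tseng}, which rests on the
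Givental--Teleman classification. Wang also proves the cases $g=0,1$ for all
$X$. For general $X$ and $g$, this route requires the full Virasoro conjecture.
A long proof of the latter has just been announced by X.~Liu and C.~Wang
\cite{LW}, who state that they have not yet verified it.

We use none of these results, and we need no hypothesis on $X$.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:lambda} holds for every smooth projective variety $X$.
\end{theorem}

This contains Theorems 1.2, 1.3 and 1.6 of \cite{Wang}. The constraints
$\Theta^{\mathsf P}_{g,n,m,\beta}=0$ of \cite[Theorem 1.5]{Wang} are
Conjecture~\ref{conj:lambda} rewritten with Pixton's formula for $\lambda_g$, so
they too hold for every $X$.

\subsection{A universal identity for two-point functions}
Define an operator $K$ on vector fields, linear over functions, by
\[
K\tau_r(\phi_\alpha)=(r+1+\mu_\alpha)\tau_{r+1}(\phi_\alpha)
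+\tau_r(\rho\phi_\alpha).
\]

\begin{theorem}\label{thm:two-point}
For every smooth projective $X$, every $g\geq0$ and all vector fields $V,W$,
\[
\LL KV,W;\lambda_g\RR_g-\LL V,KW;\lambda_g\RR_g
=\sum_{g_1+g_2=g}\sum_\alpha\LL V,\phi_\alpha;\lambda_{g_1}\RR_{g_1}
\LL\mu\phi^\alpha,W;\lambda_{g_2}\RR_{g_2}.
\]
\end{theorem}

This identity reduces the constraints of index $n$ to those of index $n-1$, and
the constraints of index $-1$ are the string equation. To prove the identity, we
replace $(-1)^g\lambda_g$ by the double ramification cycle $\DR_g(a,-a)$. The
splitting formula expresses $a$ times the left side as a sum over pairs of
curves glued at $p\geq1$ nodes. The terms with $p=1$ give $a$ times the right
side. The sum of the terms with $p\geq2$ is divisible by $a^2$ for a reason of
symmetry. We then divide by $a$ and set $a=0$.

Apart from the standard properties of Gromov--Witten invariants, we use two
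theorems, both about $\Mbar_{g,n}$ alone. One is the splitting formula of
Buryak, Shadrin, Spitz and Zvonkine \cite{BSSZ}. The other is the polynomiality
of the double ramification cycle, which follows from the formula of \cite{JPPZ}
by work of Pixton and Zagier \cite{Pixton} and of Spelier \cite{Spelier}.

Several steps have precedents. Buryak and Shadrin \cite{BS} used double
ramification cycles to compute $\lambda_g\lambda_{g-1}$ integrals. Our product
$*$, Proposition~\ref{prop:trr} and Corollary~\ref{cor:wdvv} are descendant
analogues of the star product, recursion and commutativity in the double
ramification hierarchies of Buryak and Rossi \cite{Buryak,BR1,BR2}. The operator
$K$ has the shape of the bihamiltonian recursion proposed in \cite{BRS}. The
final induction follows Givental's proof of the genus zero Virasoro constraints
\cite[Theorem 6]{Givental}.

Section~\ref{sec:prelim} fixes notation and states the results we quote.
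Theorem~\ref{thm:two-point} is proved in Section~\ref{sec:two-point}, and
Theorem~\ref{thm:main} in Section~\ref{sec:constraints}.

\section{Gromov--Witten invariants and double ramification cycles}
\label{sec:prelim}

\subsection{Gromov--Witten invariants}\label{subsec:gw}
We identify $\tau_r(\phi)$ with $z^r\phi$, so that constant vector fields are
elements of $H[z]$. Put
\[
\bt(z)=\sum_{r,\alpha}t_r^\alpha z^r\phi_\alpha,\qquad
\tilde\bt=\bt-z\mathbf{1},\qquad
D=z\frac{d}{dz}+\mu+\frac{\rho}{z}.
\]
Then $KW=D(zW)$, and this formula extends $K$ to $H[z,z^{-1}]$. We write $h_+$
for the part of $h$ with nonnegative powers of $z$. Inside a correlation
function, $h$ means $h_+$.

Let $\St\colon\Mbar_{g,k+\ell}(X,B)\to\Mbar_{g,k}$ forget the map and the last
$\ell$ points. For an algebraic class $c$ on $\Mbar_{g,k}$, set
\[
\LL W_1,\dots,W_k;c\RR_g
=\sum_{\ell,B}\frac{q^B}{\ell!}\int_{[\Mbar_{g,k+\ell}(X,B)]^{\mathrm{vir}}}
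\St^*c\,\prod_{i=1}^k\ev_i^*W_i(\psi_i)\prod_{i=k+1}^{k+\ell}\ev_i^*\bt(\psi_i),
\]
where $q$ is the Novikov variable and the $\psi_i$ are the cotangent line
classes on the space of stable maps. For $g=0$ and $k\leq2$ we allow only
$c=1$, with $\St^*c=1$. The bracket is extended linearly over functions.

The Koszul sign rule is in force throughout, and $t_r^\alpha$ has the parity of
$\phi_\alpha$. After multiplying by auxiliary odd constants, we may take the
vector fields called $U,V,W$ to be even. The diagonal class
$\sum_\alpha\phi_\alpha\otimes\phi^\alpha$ is graded symmetric, and
$\mu\phi^\alpha=-\mu_\alpha\phi^\alpha$. Therefore
\begin{equation}\label{eqn:antisym}
\sum_\alpha\phi_\alpha\otimes\mu\phi^\alpha
=-\sum_\alpha\mu\phi_\alpha\otimes\phi^\alpha
\quad\text{is graded antisymmetric.}
\end{equation}

We use the string, dilaton and divisor equations, and two other standard facts.
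The first is the gluing axiom \cite{Behrend}. If
$\xi\colon\Mbar_{g_1,k_1+p}\times\Mbar_{g_2,p+k_2}\to\Mbar_{g,k_1+k_2}$ glues $p$
pairs of points, and $\mathbf V,\mathbf W$ are lists of $k_1$ and $k_2$ vector
fields, then
\begin{equation}\label{eqn:gluing}
\LL\mathbf V,\mathbf W;\xi_*(c'\otimes c'')\RR_g
=\sum_{\alpha_1,\dots,\alpha_p}
\LL\mathbf V,\phi_{\alpha_1},\dots,\phi_{\alpha_p};c'\RR_{g_1}
\LL\phi^{\alpha_p},\dots,\phi^{\alpha_1},\mathbf W;c''\RR_{g_2}.
\end{equation}
The second is the comparison of descendants with ancestors (\cite{KM},
\cite[Appendix 2]{CG}). If $2g-2+k>0$ and $\mathbf W$ is a list of $k-1$ vector
fields, then
\begin{equation}\label{eqn:ancestor}
\LL zV,\mathbf W;c\RR_g=\LL V,\mathbf W;\psi_1c\RR_g
+\sum_\alpha\LL V,\phi_\alpha;1\RR_0\LL\phi^\alpha,\mathbf W;c\RR_g .
\end{equation}

\subsection{Double ramification cycles}
Let $A=(a_1,\dots,a_k)$ be integers with sum zero. The double ramification cycle
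$\DR_g(A)$ is an algebraic class of codimension $g$ on $\Mbar_{g,k}$,
equivariant under permutations of the points. We quote the following properties.

\begin{enumerate}
\item[(DR1)] (See \cite{BSSZ,JPPZ}.) We have $\DR_0(A)=1$,
$\DR_g(-A)=\DR_g(A)$ and $\DR_g(0,\dots,0)=(-1)^g\lambda_g$. The class
$\DR_g(A,0)$ is the pullback of $\DR_g(A)$ under the forgetful map.
\item[(DR2)] (\cite[Section 5]{Spelier}, \cite{Pixton}.) For fixed $g$ and $k$,
the class $\DR_g(A)$ is a polynomial function of $A$ on the whole lattice
$\sum a_i=0$.
\item[(DR3)] (\cite[Theorem 5]{BSSZ}, for the list $(a,-a,0)$.) For $a\geq1$,
\[
a\,\psi_1\DR_g(a,-a,0)=\sum\frac{w_1\cdots w_p}{p!}\,
\xi_*\big(\DR_{g_1}(a,-w_1,\dots,-w_p)\otimes\DR_{g_2}(w_p,\dots,w_1,-a,0)\big).
\]
Here $\xi$ glues the points labelled $-w_i$ and $w_i$ for each $i$. The sum is
over $p\geq1$, positive integers $w_i$ with $w_1+\dots+w_p=a$, and genera with
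$g_1+g_2+p-1=g$. The unstable case $(g_1,p)=(0,1)$ is omitted.
\end{enumerate}

Write $W[a]$ for the vector field $W$ carrying the integer weight $a$, and
abbreviate $W[0]$ to $W$. For $k\geq1$ and weights with sum zero, define
\[
\LL W_1[a_1],\dots,W_k[a_k]\RR
=\sum_{g\geq0}\epsilon^g\LL W_1,\dots,W_k;\DR_g(a_1,\dots,a_k)\RR_g ,
\]
where $\DR_0=1$ also for $k\leq2$. By (DR1), if the $W_i$ are constant, then
differentiating this function along $W$ adds the insertion $W[0]$. Also by
(DR1),
\begin{equation}\label{eqn:weight-zero}
\LL W_1,\dots,W_k\RR=\sum_{g\geq0}(-\epsilon)^g\LL W_1,\dots,W_k;\lambda_g\RR_g .
\end{equation}
We call a series \emph{polynomial} in some integer parameters if the coefficient
of each monomial in $\epsilon$, $q$ and the $t_r^\alpha$ is. By (DR2), the
weighted brackets are polynomial in the weights.

\subsection{The string and Euler vector fields}
Put $\mathcal S=(z^{-1}\tilde\bt)_+$ and $\mathcal E=(D\tilde\bt)_+$.

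\begin{lemma}\label{lem:string-euler}
Let $\mathbf W=(W_1[a_1],\dots,W_k[a_k])$ with $k\geq2$ and $\sum a_i=0$. Then
\begin{align}
-\LL\mathbf W,\mathcal S\RR&=\sum_{i=1}^k\LL\dots,(z^{-1}W_i)[a_i],\dots\RR
+\delta_k^2\,\big(W_1(0),W_2(0)\big),\label{eqn:string}\\
-\LL\mathbf W,\mathcal E\RR&=\LL\mathbf W\RR
+\sum_{i=1}^k\LL\dots,(DW_i)[a_i],\dots\RR
+\delta_k^2\,\big(W_1(0),\rho W_2(0)\big).\label{eqn:euler}
\end{align}
For $k=1$, equation \eqref{eqn:string} holds with last term $(\bt(0),W_1(0))$.
\end{lemma}

\begin{proof}
The last point has weight zero, so the double ramification cycle is pulled back
along the map that forgets it. Hence the string, dilaton and divisor equations
apply at that point. The only exception is $\Mbar_{0,3}(X,0)$, where the point
cannot be forgotten; this space gives the last term of each formula. Since
$\mathcal S=(z^{-1}\bt)_+-\mathbf 1$, the statements about $\mathcal S$ are the
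string equation.

For \eqref{eqn:euler}, move everything to the right side, substitute
\[
\mathcal E=(D\bt)_+-\big(1-\tfrac d2\big)\tau_1(\mathbf 1)-c_1(X),
\]
and apply the dilaton and divisor equations. Now $D$ acts on every insertion,
including the copies of $\bt$. Its part $\rho/z$ cancels the terms of the
divisor equation that lower a descendant. An integral over
$\Mbar_{g,k+\ell}(X,B)$ with insertions $\tau_{r_i}(\phi_{\alpha_i})$ is left
with the coefficient
\[
1+\sum_i(r_i+\mu_{\alpha_i})-\big(1-\tfrac d2\big)(2g-2+k+\ell)-\int_Bc_1(X)
=g+\sum_i(r_i+p_{\alpha_i})-\vdim ,
\]
where $\vdim=(3-d)(g-1)+k+\ell+\int_Bc_1(X)$. The virtual class, the $\psi_i$
and $\DR_g$ are algebraic. So, by Hodge type, the integral vanishes unless this
coefficient does.
\end{proof}

\section{The universal identity for two-point functions}\label{sec:two-point}

\subsection{A topological recursion relation}
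Let $\mathbf V$ and $\mathbf W$ be lists of weighted vector fields, of total
weights $a\geq1$ and $-a$. Define
\begin{multline}\label{eqn:star}
\mathbf V*\mathbf W=\sum_{p\geq1}\frac{\epsilon^{p-1}}{p!}
\sum_{\substack{w_1+\dots+w_p=a\\ w_i\geq1}}w_1\cdots w_p
\sum_{\alpha_1,\dots,\alpha_p}
\LL\mathbf V,\phi_{\alpha_1}[-w_1],\dots,\phi_{\alpha_p}[-w_p]\RR\\
\cdot\LL\phi^{\alpha_p}[w_p],\dots,\phi^{\alpha_1}[w_1],\mathbf W\RR .
\end{multline}
Let a bar denote the reversal of the signs of all weights in a list. Since
$\DR_g(-A)=\DR_g(A)$ and the diagonal class is graded symmetric,
\begin{equation}\label{eqn:flip}
\mathbf V*\mathbf W=\overline{\mathbf W}*\overline{\mathbf V},
\end{equation}
up to the Koszul sign for exchanging the two lists.

\begin{proposition}\label{prop:trr}
For $a\geq1$ and all vector fields $U,V,W$,
\[
a\LL(zV)[a],W[-a],U\RR=V[a]*\big(W[-a],U\big).
\]
\end{proposition}

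\begin{proof}
Apply \eqref{eqn:ancestor} with $c=a\,\DR_g(a,-a,0)$, multiply by $\epsilon^g$
and sum over $g$. The second term of \eqref{eqn:ancestor} gives the summands of
\eqref{eqn:star} in which $p=1$ and the first factor has genus zero. By (DR3)
and \eqref{eqn:gluing}, the first term gives all the other summands.
\end{proof}

\begin{corollary}\label{cor:wdvv}
For $b\geq1$ and $u,v\in H$, the expression
$\big(V,u[b]\big)*\big(v[-b],W\big)$ is symmetric in the weight zero insertions
$V$ and $W$.
\end{corollary}

\begin{proof}
We may assume that $V$ and $W$ are constant. Differentiating the equation
$b\LL(zu)[b],v[-b],W\RR=u[b]*(v[-b],W)$ along $V$ gives
\[
\big(V,u[b]\big)*\big(v[-b],W\big)
=b\LL(zu)[b],v[-b],V,W\RR-u[b]*\big(v[-b],V,W\big).
\]
The right side is symmetric in $V$ and $W$.
\end{proof}

\subsection{Inserting the Euler vector field}
Fix $V,W\in H[z]$, and write $\LL V,W\RR_{(a)}=\LL V[a],W[-a]\RR$. For
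$a\geq1$, let $M(a)$ be the sum \eqref{eqn:star} for $V[a]*W[-a]$, modified by
applying $\mu$ to one of $\phi^{\alpha_1},\dots,\phi^{\alpha_p}$ and summing over
the $p$ choices.

\begin{proposition}\label{prop:M}
For $a\geq1$,
\[
M(a)=a\LL KV,W\RR_{(a)}-a\LL V,KW\RR_{(a)} .
\]
\end{proposition}

\begin{proof}
Put $W'=W+(DW)_+$. Since $(DW)_+=DW-\rho W(0)/z$ and $D(zW)=zW+zDW$,
\[
KW=zW'+\rho W(0).
\]
Take $U=\mathcal E$ in Proposition~\ref{prop:trr} and apply \eqref{eqn:euler} on
both sides. As $D(zV)=KV$ and $(D\phi^\alpha)_+=\mu\phi^\alpha$, we get
\[
a\LL KV,W\RR_{(a)}+a\LL zV,W'\RR_{(a)}
=V[a]*W'[-a]+M(a)+a\LL V,\rho W(0)\RR_{(a)} .
\]
The final term comes from the last term of \eqref{eqn:euler} when $p=1$. Next
take $U=\mathcal S$, replace $W$ by $zW'$, and apply \eqref{eqn:string} on both
sides:
\[
a\LL V,zW'\RR_{(a)}+a\LL zV,W'\RR_{(a)}=V[a]*W'[-a].
\]
Subtracting this equation from the previous one proves the proposition.
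\end{proof}

\subsection{Proof of Theorem~\ref{thm:two-point}}
The sum \eqref{eqn:star} is symmetric in the $p$ nodes. So in $M(a)$ we may
apply $\mu$ at the first node only and replace $1/p!$ by $1/(p-1)!$. For
$p\geq2$, put $b=w_2+\dots+w_p$, so that $w_1=a-b$. The sum over the other nodes
is again a $*$ product, and
\begin{equation}\label{eqn:M-split}
M(a)=a\sum_\alpha\LL V,\phi_\alpha\RR_{(a)}\LL\mu\phi^\alpha,W\RR_{(a)}
+\epsilon\sum_{b=1}^{a}(a-b)\,C_{V,W}(a,b),
\end{equation}
where
\[
C_{V,W}(a,b)=\sum_\alpha\big(V[a],\phi_\alpha[b-a]\big)*
\big((\mu\phi^\alpha)[a-b],W[-a]\big).
\]
The first list has total weight $b$. Thus $C_{V,W}(a,b)$ is defined for all
$b\geq1$ and \emph{all} integers $a$.

\begin{lemma}\label{lem:C}
On this range, $C_{V,W}(a,b)$ is a polynomial in $(a,b)$ divisible by $a$.
\end{lemma}

\begin{proof}
Only finitely many $p$ contribute to a given power of $\epsilon$ in
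\eqref{eqn:star}. For each $p$, the summand of $C_{V,W}(a,b)$ is a polynomial in
$a,w_1,\dots,w_p$ by (DR2). It is divisible by $w_1\cdots w_p$, so we may allow
$w_i=0$ in the sum. Expand the summand in products of binomial coefficients.
Polynomiality then follows from
\[
\sum_{\substack{w_1+\dots+w_p=b\\ w_i\geq0}}\ \prod_{i=1}^p\binom{w_i}{m_i}
=\binom{b+p-1}{m_1+\dots+m_p+p-1}.
\]

At $a=0$ we have
\[
C_{V,W}(0,b)=\sum_\alpha\big(V,\phi_\alpha[b]\big)*
\big((\mu\phi^\alpha)[-b],W\big).
\]
Corollary~\ref{cor:wdvv} gives $C_{V,W}(0,b)=C_{W,V}(0,b)$. On the other hand,
\eqref{eqn:flip} exchanges $V$ with $W$ and also exchanges the two factors of
$\sum_\alpha\phi_\alpha\otimes\mu\phi^\alpha$. By \eqref{eqn:antisym}, it gives
$C_{V,W}(0,b)=-C_{W,V}(0,b)$. Hence $C_{V,W}(0,b)=0$ for every $b\geq1$, and the
polynomial is divisible by $a$.
\end{proof}

For each $j\geq0$, the power sum $\sum_{b=1}^ab^j$ is a polynomial in $a$
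divisible by $a$. By Lemma~\ref{lem:C}, the last term of \eqref{eqn:M-split} is
therefore a polynomial divisible by $a^2$. Proposition~\ref{prop:M} and
\eqref{eqn:M-split} now give two polynomials that agree for all $a\geq1$.
Comparing their linear terms, we obtain
\begin{equation}\label{eqn:two-point}
\LL KV,W\RR-\LL V,KW\RR=\sum_\alpha\LL V,\phi_\alpha\RR\LL\mu\phi^\alpha,W\RR .
\end{equation}
Both sides are bilinear over functions, so this holds for all vector fields. By
\eqref{eqn:weight-zero}, the coefficient of $(-\epsilon)^g$ is
Theorem~\ref{thm:two-point}. \qed

\section{The $\lambda_g$ constraints}\label{sec:constraints}

\subsection{The constraints as a symplectic pairing}
From now on all weights are zero. We work with formal series in $\epsilon$, $q$
and the $t_r^\alpha$ whose coefficients lie in $H[z,z^{-1}]$. They carry
Givental's symplectic form
\[
\Omega(h,h')=\Res_{z=0}\big(h(-z),h'(z)\big)\,dz ,
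\]
and
\begin{equation}\label{eqn:adjoint}
\Omega(z^{-1}h,h')=-\Omega(h,z^{-1}h'),\qquad\Omega(Kh,h')=\Omega(h,Kh').
\end{equation}
Indeed, the adjoints of $z$, $z\frac d{dz}$, $\mu$, $\rho$ are $-z$,
$-z\frac d{dz}-1$, $-\mu$, $\rho$. So the adjoint of $D$ is $-D-1$, and the
adjoint of $K=Dz$ is $z(D+1)=K$.

For a vector field $W$, define
\[
f=\tilde\bt+\sum_{s,\alpha}\LL\tau_s(\phi_\alpha)\RR\,\phi^\alpha(-z)^{-s-1},
\qquad
\widehat W=W+\sum_{s,\alpha}\LL W,\tau_s(\phi_\alpha)\RR\,\phi^\alpha(-z)^{-s-1}.
\]
For dimension reasons, only finitely many $s$ contribute to each coefficient.
Taking residues shows that, for any $h$,
\begin{equation}\label{eqn:pairing}
\Omega(f,h)=\Omega(\tilde\bt,h)+\LL h\RR,\qquad
\Omega(\widehat W,h)=\Omega(W,h)+\LL W,h\RR .
\end{equation}
For $n\geq-1$, put
\[
\Theta_n(W)=\Omega\big(\widehat W,K^{n+1}z^{-1}f\big).
\]

\begin{lemma}\label{lem:Theta}
We have
$\Theta_n(\tau_m(\phi_\beta))=\sum_{g\geq0}(-\epsilon)^g\,\Theta_{g,n,m,\beta}$.
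\end{lemma}

\begin{proof}
By \eqref{eqn:adjoint} and the antisymmetry of $\Omega$, we have
$\Omega(W,K^{n+1}z^{-1}f)=\Omega(f,z^{-1}K^{n+1}W)$. Moreover $K$ preserves
$H[z]$, and $(KW)(0)=\rho W(0)$. So \eqref{eqn:pairing} gives
\begin{equation}\label{eqn:Theta-n}
\Theta_n(W)=\LL K^{n+1}z^{-1}f,W\RR+\LL z^{-1}K^{n+1}W\RR
+\big(\bt(0),\rho^{n+1}W(0)\big).
\end{equation}
On the eigenspace of $z\frac d{dz}+\mu$ with eigenvalue $y$, the operator $K$
acts as $(y+1)z+\rho$, and it raises the eigenvalue by one. Hence, for
$\mu\phi=\nu\phi$ and $r\in\mathbb Z$,
\[
K^{n+1}(z^{r-1}\phi)=\prod_{i=0}^n\big((r+\nu+i)z+\rho\big)\,z^{r-1}\phi
=\sum_{j}e_{n,j}(r+\nu)\,z^{r+n-j}\rho^j\phi .
\]
Substitute this into \eqref{eqn:Theta-n} with $W=z^m\phi_\beta$, and use
\eqref{eqn:weight-zero}. In the first term, the part $\tilde\bt$ of $f$ gives
the first sum of \eqref{eqn:Theta}. The rest of $f$ gives the third sum, with
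$r=-s-1$ and $\nu=-\mu_\alpha$. The second term gives the second sum, with
$r=m+1$ and $\nu=\mu_\beta$. The last terms of \eqref{eqn:Theta-n} and
\eqref{eqn:Theta} agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For a vector field $W$, let
\[
W^\sharp=(K\widehat W)_+=KW-\sum_\alpha\LL W,\phi_\alpha\RR\,\mu\phi^\alpha .
\]
For every $U\in H[z]$, equations \eqref{eqn:adjoint}, \eqref{eqn:pairing} and
\eqref{eqn:two-point} give
\[
\Omega(K\widehat W,U)=\Omega(\widehat W,KU)=\LL W,KU\RR
=\LL W^\sharp,U\RR=\Omega(\widehat{W^\sharp},U).
\]
Thus $K\widehat W$ and $\widehat{W^\sharp}$ have the same negative part. They
have the same nonnegative part by definition, so they are equal. For $n\geq0$,
it follows that
\[
\Theta_n(W)=\Omega\big(K\widehat W,K^nz^{-1}f\big)=\Theta_{n-1}(W^\sharp).
\]
By \eqref{eqn:Theta-n} and the case $k=1$ of Lemma~\ref{lem:string-euler},
\[
\Theta_{-1}(W)=\LL\mathcal S,W\RR+\LL z^{-1}W\RR+\big(\bt(0),W(0)\big)=0
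\]
for every vector field $W$. By induction, $\Theta_n(W)=0$ for all $n\geq-1$ and
all $W$. Lemma~\ref{lem:Theta} now gives $\Theta_{g,n,m,\beta}=0$. \qed

\subsection{Application: the $\lambda_g$ theorem}
Formula \eqref{eqn:lambda-point} was not used above, and it can be read off from
Theorem~\ref{thm:two-point}. When $X$ is a point, $\mu=\rho=0$ and that theorem
becomes
\[
(r+1)\LL\tau_{r+1},\tau_s;\lambda_g\RR_g=(s+1)\LL\tau_r,\tau_{s+1};\lambda_g\RR_g .
\]
So $r_1!\cdots r_n!\int_{\Mbar_{g,n}}\psi_1^{r_1}\cdots\psi_n^{r_n}\lambda_g$
takes the same value for all $(r_1,\dots,r_n)$ with sum $2g-3+n$. Evaluating it
at $(2g-3+n,0,\dots,0)$ with the string equation gives
\eqref{eqn:lambda-point}.

\begin{thebibliography}{99}

\bibitem{Behrend} K.~Behrend, \emph{Gromov--Witten invariants in algebraic
geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem{Buryak} A.~Buryak, \emph{Double ramification cycles and integrable
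hierarchies}, Comm. Math. Phys. \textbf{336} (2015), 1085--1107.

\bibitem{BR1} A.~Buryak and P.~Rossi, \emph{Recursion relations for double
ramification hierarchies}, Comm. Math. Phys. \textbf{342} (2016);
arXiv:1411.6797.

\bibitem{BR2} A.~Buryak and P.~Rossi, \emph{Double ramification cycles and
quantum integrable systems}, Lett. Math. Phys. \textbf{106} (2016);
arXiv:1503.03687.

\bibitem{BRS} A.~Buryak, P.~Rossi and S.~Shadrin, \emph{Towards a bihamiltonian
structure for the double ramification hierarchy}, Lett. Math. Phys.
\textbf{111} (2021); arXiv:2007.00846.

\bibitem{BS} A.~Buryak and S.~Shadrin, \emph{A new proof of Faber's intersection
number conjecture}, Adv. Math. \textbf{228} (2011); arXiv:0912.5115.

\bibitem{BSSZ} A.~Buryak, S.~Shadrin, L.~Spitz and D.~Zvonkine, \emph{Integrals
of $\psi$-classes over double ramification cycles}, Amer. J. Math. \textbf{137}
(2015), 699--737; arXiv:1211.5273.

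\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz
and Serre}, Ann. of Math. \textbf{165} (2007), 15--53.

\bibitem{CGT} T.~Coates, A.~Givental and H.-H.~Tseng, \emph{Virasoro constraints
for toric bundles}, arXiv:1508.06282.

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals, partition
matrices, and the $\lambda_g$ conjecture}, Ann. of Math. \textbf{157} (2003),
97--124.

\bibitem{GP} E.~Getzler and R.~Pandharipande, \emph{Virasoro constraints and the
Chern classes of the Hodge bundle}, Nuclear Phys. B \textbf{530} (1998),
701--714.

\bibitem{Givental} A.~Givental, \emph{Symplectic geometry of Frobenius
structures}, in Frobenius Manifolds, Aspects Math. E36, Vieweg, 2004, 91--112.

\bibitem{GJV} I.~P.~Goulden, D.~M.~Jackson and R.~Vakil, \emph{A short proof of
the $\lambda_g$-conjecture without Gromov--Witten theory: Hurwitz theory and the
moduli of curves}, arXiv:math/0604297.

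\bibitem{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine,
\emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math.
IH\'ES \textbf{125} (2017), 221--266.

\bibitem{KM} M.~Kontsevich and Yu.~Manin, \emph{Relations between the
correlators of the topological sigma-model coupled to gravity}, Comm. Math.
Phys. \textbf{196} (1998), 385--398.

\bibitem{LW} X.~Liu and C.~Wang, \emph{An AI-generated proof of Virasoro
conjecture for Gromov--Witten invariants}, arXiv:2612.22837.

\bibitem{Pixton} A.~Pixton, \emph{DR cycle polynomiality and related results},
\url{https://public.websites.umich.edu/~pixton/papers/DRpoly.pdf}.

\bibitem{Spelier} P.~Spelier, \emph{Polynomiality of the double ramification
cycle}, arXiv:2401.17421.

\bibitem{Tseng} H.-H.~Tseng, \emph{A note on Virasoro constraints for products},
arXiv:2603.22486.

\bibitem{Wang} X.~Wang, \emph{Hodge integrals and $\lambda_g$ conjecture with
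target varieties}, arXiv:2412.05287.

\end{thebibliography}

\end{document}
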